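\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{On the generalized Tur\'{a}n number of $K_{3,b+1}$:\\ a short elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized Tur\'{a}n number $\ex(n,H,F)$ is the largest number of copies of $H$ that an $F$-free graph on $n$ vertices can have. Wang, Yang, and Zhou recently showed that
\[
\ex(n,K_{a,b},K_{3,b+1})=\Theta_{a,b}(n^3)
\]
whenever $b\ge5$ and $4\le a\le b$. Their proof rests on a theorem of Andrade, Bary-Soroker, and Rudnick about the factorization of shifted polynomials. We give a short proof that needs only linear algebra and the counting of roots. A small modification also settles the missing case $a=b=4$.

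The graph is a version of Brown's sphere graph in which the radius varies according to two independent random polynomials.
\end{abstract}

{\noindent{\bf AMS (2020) subject classifications:} 05C35, 05D40}

\section{Introduction}

A graph is \textit{$F$-free} if none of its subgraphs is isomorphic to $F$, and the \textit{Tur\'{a}n number} $\ex(n,F)$ is the largest number of edges of such a graph on $n$ vertices. For complete bipartite graphs, K\H{o}v\'{a}ri, S\'{o}s, and Tur\'{a}n \cite{KST} proved that $\ex(n,K_{s,t})=O(n^{2-1/s})$. Brown \cite{Brown} matched this bound for $s=3$ by joining two points of $\F_p^3$ when their squared distance equals a suitable constant.

Counting copies of a graph $H$ in place of edges leads to the \textit{generalized Tur\'{a}n number} $\ex(n,H,F)$ of Alon and Shikhelman \cite{AS}. Our subject is $\ex(n,K_{a,b},K_{s,t})$ in the range $2\le s<a\le b<t$. Here any $s$ vertices lie in the same class of only boundedly many copies of $K_{a,b}$, so
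\begin{equation}\label{eq:upper}
\ex(n,K_{a,b},K_{s,t})=O(n^s);
\end{equation}
see \cite{JLY,PTY}.

Constructions attaining \eqref{eq:upper} appeared only recently. For $s=2$, Pohoata, Tidor, and Yu \cite{PTY} found one with the smallest possible value $t=b+1$, and Taranchuk \cite{Ta} obtained the optimal leading constant for certain parameters. Janzer, Longbrake, and Yepremyan \cite{JLY} treated $s\in\{2,3\}$ for large $t$. For $s=3$, Hou, Hu, and Wang \cite{HHW} lowered the requirement to $t\ge2\max\{3,\lceil b/2\rceil\}+1$. Wang, Yang, and Zhou \cite{WYZ} then reached $t=b+1$ for every $b\ge5$.

\begin{theorem}[Wang, Yang, and Zhou \cite{WYZ}]\label{thm:main}
If $b\ge5$ and $4\le a\le b$, then
\[
\ex(n,K_{a,b},K_{3,b+1})=\Theta_{a,b}(n^3).
\]
\end{theorem}

The purpose of this paper is to give a short, self-contained proof of Theorem~\ref{thm:main}. The argument extends to the one value of $b$ that is left open in \cite{WYZ}.

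\begin{theorem}\label{thm:four}
We have $\ex(n,K_{4,4},K_{3,5})=\Theta(n^3)$.
\end{theorem}

Thus \eqref{eq:upper} is tight for $s=3$ and all $3<a\le b<t$. In particular, Question~4.1 of \cite{PTY} has a positive answer for $s=3$.

The construction takes one line to state. Choose monic polynomials $f$ and $g$ of degree $b$ over $\F_q$, where $q\equiv3\pmod4$. Join $(x,y,z)$ in one copy of $\F_q^3$ to $(x',y',z')$ in another when
\begin{equation}\label{eq:sphere}
(x+y')^2+(y+x')^2+(z+z')^2=f(x)+g(x')+2(xx')^2.
\end{equation}
This is a sphere graph with a varying radius. It is also a point--hyperplane incidence graph in $\PG(5,q)$, as in the framework introduced in \cite{JLY}. Up to a linear change of coordinates and the sign of $f$, the underlying point set is that of \cite{WYZ}, and the bilinear form is a close variant of the one used there. The proof is shorter for three reasons.
\begin{itemize}
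\item The graph in \cite{WYZ} has the same polynomial on both sides. Two shifts of it must therefore split simultaneously, which is where the theorem of Andrade, Bary-Soroker, and Rudnick \cite{ABR} is needed. We choose the two sides independently, as Pohoata, Tidor, and Yu \cite{PTY} do for $s=2$. It is then enough to know that $\binom qb$ monic polynomials of degree $b$ have $b$ distinct roots (Lemma~\ref{lem:curve}).
\item Common neighbors of three vertices are found from one $3\times3$ linear system whose matrix does not depend on the neighbor (Lemma~\ref{lem:free}). This replaces the classification of plane sections and the study of exceptional planes and their polars in \cite{WYZ}. Unlike in \cite{JLY,HHW}, no vertices are deleted.
\item The copies of $K_{b,b}$ come from a change of basis in the space of quadratic polynomials (Lemma~\ref{lem:count}), so no polar plane has to be computed.
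\end{itemize}

Section~\ref{sec:points} contains two facts about the point set, and Section~\ref{sec:graph} analyzes the graph. Theorems~\ref{thm:main} and~\ref{thm:four} are deduced in Sections~\ref{sec:proof} and~\ref{sec:four}, and Section~\ref{sec:remarks} lists what remains open.

\section{The algebraic point set}\label{sec:points}

Fix $b\ge5$ and a prime power $q\ge b$ with $q\equiv3\pmod4$. As $-1$ is not a square in $\F_q$, for $y,z\in\F_q$ we have
\begin{equation}\label{eq:squares}
y^2+z^2=0\quad\Longrightarrow\quad y=z=0.
\end{equation}
Write $\M_b$ for the set of the $q^b$ monic polynomials of degree $b$ in $\F_q[t]$. For any $f\in\F_q[t]$, put
\[
S_f=\{(x,y,z,w)\in\F_q^4:\ x^2+y^2+z^2-2w=f(x)\}.
\]
The first three coordinates are arbitrary and determine the fourth, so $|S_f|=q^3$.

\subsection{Line sections}

Fixing $x$ in $S_f$ leaves an elliptic paraboloid. The following classical property of this surface is also used in \cite{JLY,HHW,WYZ}.

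\begin{lemma}\label{lem:line}
For every $f\in\F_q[t]$, a line in $\F_q^4$ on which $x$ is constant contains at most two points of $S_f$.
\end{lemma}

\begin{proof}
Parametrize the line as $p+\tau(0,d_1,d_2,d_3)$. The equation of $S_f$ becomes an equation of degree at most $2$ in $\tau$, in which $\tau^2$ has coefficient $d_1^2+d_2^2$. If this coefficient is zero, then $d_1=d_2=0$ by \eqref{eq:squares}, and $\tau$ has coefficient $-2d_3\ne0$. In either case there are at most two solutions.
\end{proof}

\subsection{Curve sections}

For polynomials $A,B,C\in\F_q[t]$ of degree at most $2$, define the curve
\[
\Gamma(A,B,C)=\{(x,A(x),B(x),C(x)):x\in\F_q\}.
\]

\begin{lemma}\label{lem:curve}
Let $\Gamma=\Gamma(A,B,C)$.
\begin{enumerate}
\item[\textup{(i)}] Every $f\in\M_b$ satisfies $|S_f\cap\Gamma|\le b$.
\item[\textup{(ii)}] A uniformly random $f\in\M_b$ satisfies $|S_f\cap\Gamma|=b$ with probability at least $b^{-b}$.
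\end{enumerate}
\end{lemma}

\begin{proof}
The points of $S_f\cap\Gamma$ correspond to the distinct roots in $\F_q$ of $f-H$, where
\begin{equation}\label{eq:H}
H(t)=t^2+A(t)^2+B(t)^2-2C(t).
\end{equation}
Since $\deg H\le4<b$, the map $f\mapsto f-H$ permutes $\M_b$. This gives (i). Exactly $\binom qb\ge(q/b)^b$ members of $\M_b$ have $b$ distinct roots in $\F_q$, which gives (ii).
\end{proof}

\section{The bipartite incidence graph}\label{sec:graph}

The graph $G_{f,g}$ has a copy of $S_f$ as its left part and a disjoint copy of $S_g$ as its right part, so it has $2q^3$ vertices. A left vertex $(x,y,z,w)$ is joined to a right vertex $(x',y',z',w')$ when
\begin{equation}\label{eq:edge}
w+w'+xy'+yx'+zz'=(xx')^2.
\end{equation}
Eliminating $w$ and $w'$ turns \eqref{eq:edge} into \eqref{eq:sphere}.

\begin{lemma}\label{lem:free}
For all $f,g\in\M_b$, there is no copy of $K_{3,b+1}$ in $G_{f,g}$.
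\end{lemma}

\begin{proof}
Equation \eqref{eq:edge} is symmetric in the two vertices. So it suffices to show that three distinct left vertices $p_i=(x_i,y_i,z_i,w_i)$, $i=1,2,3$, have at most $b$ common neighbors. Put $P_i(t)=x_i^2t^2-y_it-w_i$. A common neighbor $(x',y',z',w')$ satisfies
\begin{equation}\label{eq:system}
w'+x_iy'+z_iz'=P_i(x')\qquad(i=1,2,3).
\end{equation}
Regard this as a linear system in $(w',y',z')$. Its matrix $M$ has rows $(1,x_i,z_i)$ and does not depend on $x'$.

\medskip
\noindent\textbf{Case 1. $\rank M=3$.}
Inverting $M$ expresses $y'$, $z'$, and $w'$ as fixed polynomials of degree at most $2$ in $x'$. Hence all common neighbors lie on one curve $\Gamma(A,B,C)$, and there are at most $b$ of them by Lemma~\ref{lem:curve}(i).

\medskip
\noindent\textbf{Case 2. $\rank M=2$.}
For each value of $x'$, the solution set of \eqref{eq:system} is empty or a line, so it gives at most two common neighbors by Lemma~\ref{lem:line}. Choose $(\lambda_1,\lambda_2,\lambda_3)\ne0$ with $\sum\lambda_i(1,x_i,z_i)=0$. By \eqref{eq:system}, $x'$ is a root of $P=\sum\lambda_iP_i$. If $P\ne0$, this leaves at most two values of $x'$, and hence at most $4\le b$ common neighbors.

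Suppose that $P=0$, that is, $\sum\lambda_i(x_i^2,y_i,w_i)=0$. Then $\sum\lambda_ip_i=0$ and $\sum\lambda_i=0$, so $p_1,p_2,p_3$ lie on a line. Also $\sum\lambda_i(1,x_i,x_i^2)=0$, so two of the $x_i$ are equal, by the Vandermonde determinant. Therefore $x$ is constant on the line, contrary to Lemma~\ref{lem:line}.

\medskip
\noindent\textbf{Case 3. $\rank M=1$.}
Now $x_1=x_2=x_3$ and $z_1=z_2=z_3$. If a common neighbor exists, then \eqref{eq:system} shows that $w_i+x'y_i$ has the same value $c$ for all $i$. Thus $p_1,p_2,p_3$ lie on the line $\{x=x_1,\ z=z_1,\ w+x'y=c\}$, again contrary to Lemma~\ref{lem:line}.
\end{proof}

\begin{lemma}\label{lem:count}
Let $4\le a\le b$. For some $f,g\in\M_b$, the graph $G_{f,g}$ contains at least $b^{-2b}(q-1)q^8$ copies of $K_{a,b}$.
\end{lemma}

\begin{proof}
There are $(q-1)q^8$ triples $(A,B,C)$ of polynomials of degree at most $2$ with $\deg B=2$. Fix one of them. Then $1,s,B(s)$ is a basis for the polynomials of degree at most $2$ in a variable $s$. Expanding $s^2$, $A(s)$, and $C(s)$ in this basis gives an identity
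\begin{equation}\label{eq:dual}
s^2t^2-A(s)\,t-C(s)=C^*(t)+s\,A^*(t)+B(s)\,B^*(t),
\end{equation}
where $A^*,B^*,C^*$ have degree at most $2$. This identity says that \eqref{eq:edge} holds between every point of $\Gamma=\Gamma(A,B,C)$ and every point of $\Gamma^*=\Gamma(A^*,B^*,C^*)$.

Now choose $f,g\in\M_b$ uniformly and independently, and call the triple \emph{good} if $|S_f\cap\Gamma|=|S_g\cap\Gamma^*|=b$. By Lemma~\ref{lem:curve}(ii) and independence, each triple is good with probability at least $b^{-2b}$. So some choice of $f$ and $g$ makes at least $b^{-2b}(q-1)q^8$ triples good.

For a good triple, the $b$ left vertices in $S_f\cap\Gamma$ and any $a$ right vertices in $S_g\cap\Gamma^*$ form a copy of $K_{a,b}$. Its left vertices record the values of $A$, $B$, and $C$ at $b\ge3$ distinct points, and so determine the triple. Hence different good triples give different copies.
\end{proof}

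\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin with the standard upper bound. Consider a copy of $K_{a,b}$ in an $n$-vertex $K_{3,b+1}$-free graph, with classes $X$ and $Y$ of sizes $a$ and $b$. Any three vertices of $X$ have at most $b$ common neighbors, so their common neighborhood is exactly $Y$. Thus there are at most $\binom n3$ possibilities for $Y$. Given $Y$, the set $X$ lies among the at most $b$ common neighbors of $Y$. Therefore
\[
\ex(n,K_{a,b},K_{3,b+1})\le\binom ba\binom n3.
\]

For the lower bound, let $n$ be large and let $q$ be the largest of the numbers $3,3^3,3^5,\dots$ with $2q^3\le n$. Then $q\equiv3\pmod4$, $q\ge b$, and $n<2(9q)^3$. Take $G_{f,g}$ from Lemma~\ref{lem:count} and pad it with isolated vertices up to order $n$. The result is $K_{3,b+1}$-free by Lemma~\ref{lem:free}, so
\[
\ex(n,K_{a,b},K_{3,b+1})\ge b^{-2b}(q-1)q^8=\Omega_b(n^3).
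\]
This proves Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:four}}\label{sec:four}

Let $b=4$ and $q\ge27$, and replace $\M_b$ throughout by the set $\mathcal C$ of all polynomials of degree exactly $3$. Outside Lemma~\ref{lem:curve}, the argument above uses only $b\ge4$ and no property of $f$ or $g$. Moreover, part (ii) of that lemma is applied only to curves whose second polynomial has degree $2$, since comparing the coefficients of $s^2t^2$ in \eqref{eq:dual} gives $\deg B^*=2$. So it is enough to prove (i) for $\mathcal C$, and (ii) for $\mathcal C$ when $\deg B=2$. Let $H$ be as in \eqref{eq:H}.

If $A$ or $B$ has degree $2$, then $\deg H=4$ by \eqref{eq:squares}. Otherwise $\deg H\le2$. Thus $H\notin\mathcal C$, and for every $f\in\mathcal C$ the polynomial $f-H$ is nonzero and has degree at most $4$. This proves (i).

If $\deg B=2$, then $H=h_4t^4+h_3t^3+\cdots$ with $h_4\ne0$. For each four-element set $X\subseteq\F_q$, put
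\[
f_X(t)=H(t)-h_4\prod_{x\in X}(t-x).
\]
These polynomials are distinct, and $f_X-H$ has four distinct roots. We have $f_X\in\mathcal C$ unless $\sum_{x\in X}x=-h_3/h_4$. At most $\binom q3$ sets $X$ have this sum, because three elements then determine the fourth. Since $|\mathcal C|<q^4$, the probability in (ii) is at least
\[
\frac{\binom q4-\binom q3}{q^4}=\frac{(q-1)(q-2)(q-7)}{24q^3}\ge\frac1{192}>4^{-4}.
\]
This proves (ii), and with it Theorem~\ref{thm:four}. \qed

\section{Concluding remarks}\label{sec:remarks}

The order of magnitude of $\ex(n,K_{a,b},K_{3,t})$ is now known for all $3<a\le b<t$. The constants in Section~\ref{sec:proof} are far apart, and it would be interesting to have an asymptotically sharp construction like that of Taranchuk \cite{Ta} for $s=2$.

We do not know whether \eqref{eq:upper} is tight for $s\ge4$. Pohoata, Tidor, and Yu \cite{PTY} observed that the direct analogue of the incidence construction would need $\Omega(q^s)$ points in $\F_q^{2s-1}$ of which every $s$ are affinely independent, and that no such sets exist for $s\ge4$. A different idea therefore seems to be required.

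\end{document}
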